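\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\xr}{x_{\mathrm{row}}}
\newcommand{\xc}{x_{\mathrm{col}}}
\newcommand{\mr}{\mu_{\mathrm{row}}}
\newcommand{\mc}{\mu_{\mathrm{col}}}

\title{The Optimal Row-wise Rate for Blind Regression}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the estimation of a bounded $m\times n$ matrix from noisy entries, each observed with probability $p$. Suppose that a fraction $\phi$ of the rows lie within mean squared distance $r$ of a given row. Li, Shah, Song and Yu bounded the error of nearest neighbors on that row by a multiple of $r+1/(mp\phi)+\sqrt{\log m/(np^2)}$. We construct an estimator for which the last term is $\log(e/\phi)/(np)$, and we prove a matching minimax lower bound. The guarantee holds for every row and every radius at once, and it assumes no structure in the remaining rows. A second estimator runs in polynomial time and has last term $1/(np\phi)$. When $m\le n$ it therefore matches, up to a constant factor and at every sampling rate, the bound of an oracle that is told which rows are the neighbors. When $m=\lceil n^\alpha\rceil$ with $\alpha>1$, no polynomial-time estimator attains the optimal rate, assuming the hardness of bipartite planted clique.
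\end{abstract}

\begin{IEEEkeywords}
Blind regression, matrix completion, latent variable model, nearest neighbors, oracle inequality, minimax rate
\end{IEEEkeywords}

\section{Introduction}

A row of a partially observed matrix can be estimated by averaging the rows that resemble it. In blind regression \cite{LSSY}, the entries are values of an unknown function at hidden row and column features, so the resemblance has to be inferred from the data. We ask how much accuracy this costs.

Let $\phi=\phi(x,r)$ be the probability that a random row lies within squared $L^2$ distance $r$ of the row with feature $x$. Treat the signal and noise levels as constants. For $np^2\gtrsim\log m$, the main theorem of \cite{LSSY} bounds the error on that row by a multiple of
\begin{equation}\label{eq:old}
r+\frac1{mp\phi}+\sqrt{\frac{\log m}{np^2}} .
\end{equation}
The first two terms are the bias and variance of an oracle that knows the neighbors. The third comes from comparing rows on the roughly $np^2$ columns that they share. It makes the bound vacuous for $p\le n^{-1/2}$, and it exceeds $n^{-1/2}$ even when every entry is observed.

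\subsection{Our Contributions}

We determine the optimal replacement for \eqref{eq:old}:
\begin{equation}\label{eq:new}
r+\frac1{mp\phi}+\frac{\log(e/\phi)}{np}.
\end{equation}
One estimator attains \eqref{eq:new} for all $x$ and $r$ and for all $m,n,p$. It needs no radius or threshold. The bound follows from an inequality that holds for every bounded matrix (Theorem~\ref{thm:main}(a)). It is minimax optimal under every prescribed lower bound, at most $1/2$, on the function $r\mapsto\phi(x,r)$ (Theorem~\ref{thm:lower}).

That estimator takes exponential time. We also give a polynomial-time estimator with $1/\phi$ in place of $\log(e/\phi)$ (Theorem~\ref{thm:main}(b)). For $m\le n$ its error is $O(r+1/(mp\phi))$, which is optimal and contains no logarithm. For example, if $m=n$ and $\phi(x,r)\gtrsim\sqrt r$, the error is $O((np)^{-2/3})$, while \eqref{eq:old} is at least $\sqrt{\log n/(np^2)}$. Under a planted clique hypothesis, efficient optimality cannot be extended to polynomially taller matrices (Proposition~\ref{prop:hard}).

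\subsection{Related Literature}

\subsubsection*{Collaborative Filtering}
Later analyses of nearest neighbors keep a term for the error of pairwise distances. The two-sided method of \cite{SPD1} has terms of order $1/(p\sqrt n)$ and $1/(p\sqrt m)$. The closest results to ours are the row-wise bounds of \cite{SPD2}. They hold for arbitrary matrices and adapt to the radius, but they contain the largest error among the estimated distances. Neighbor tests for many high-dimensional means have a similar inverse square root resolution \cite{BFM}. Sparser samples are handled in \cite{BCLS} under spectral assumptions on the latent function. Guarantees for each user that depend only on the number of similar users were obtained in \cite{AAAP}, in a noiseless model where the algorithm chooses which entries to see.

\subsubsection*{Spectral and Least Squares Methods}
Singular value thresholding \cite{Cha,Xu} and least squares over block models \cite{GLMZ,KTV} work far below $p=n^{-1/2}$. These results bound the error averaged over the matrix, in terms of the structure of the whole matrix. They do not control a given row, and unstructured rows degrade them. Averaged rates of the kind in Corollary~\ref{cor:ex} are familiar from this work. To our knowledge, the row-wise rate \eqref{eq:new} is new. Statistical and low-degree thresholds for the related task of clustering balanced groups with missing entries are given in \cite{Even}.

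\subsubsection*{Online Learning and Robust Estimation}
Our first estimator uses the sleeping experts method \cite{FSSW,BW}, with an update that is also Newton's predictive recursion \cite{New}. Sleeping experts have been used to serve many subgroups at once \cite{TH}, and \cite{Chr} shares expert advice among users of whom most may be adversarial. Lemma~\ref{lem:gibbs} is a standard type of bound for exponential weights \cite{Zha}. Our second estimator adapts the barrier potentials of \cite{BSS,SV,ALO}, with weights resembling Tyler's \cite{Tyl}. The idea of confining the mean of a small group to a subspace of dimension $O(1/\phi)$ comes from list-decodable estimation \cite{DKKLT}.

\subsection{Organization of the Paper}
Section~\ref{sec:setup} gives the model and Section~\ref{sec:alg} the estimators. Section~\ref{sec:main} states the results and their implications, and Section~\ref{sec:disc} discusses what remains open. The main proofs are in the appendices.

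\section{Setup}\label{sec:setup}

\subsection{Our Model}
Let $m\ge2$, $B>0$ and $A\in[-B,B]^{m\times n}$. We observe the mask $M$ and, wherever $M(u,i)=1$, the value $Z(u,i)=A(u,i)+N(u,i)$. The mask entries are i.i.d.\ Bernoulli$(p)$, with $p\in(0,1]$, and are independent of everything else. Given $A$, the noise entries are independent and satisfy
\[
\E e^{tN(u,i)}\le e^{\sigma^2t^2/2}\qquad(t\in\mathbb R).
\]
They need not be identically distributed, so binary observations are included. We write $V=B^2+\sigma^2$.

In the \emph{latent variable model}, $A(u,i)=f(\xr(u),\xc(i))$ for a measurable $f$ with $|f|\le B$. The features are drawn independently from Borel probability measures $\mr$ and $\mc$ on Polish spaces. The noise conditions hold given the features, and the law of $N(u,i)$ depends on them only through $(\xr(u),\xc(i))$. As in \cite{LSSY}, define
\[
\phi(x,r)=\mr\big\{x':\ \|f(x,\cdot)-f(x',\cdot)\|^2_{L^2(\mc)}\le r\big\}.
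\]

\subsection{Problem Statement}
We describe how to estimate row $1$; the other rows are treated by relabeling. Let $a_v$ be row $v$ of $A$, let $a=a_1$, and let $\hat a$ be the estimate of $a$. In the latent variable model the risk is
\[
\cR(x)=\E\big[\,n^{-1}\|\hat a-a\|^2\ \big|\ \xr(1)=x\big],\qquad \mathrm{MSE}=\int\cR\,d\mr .
\]
Our estimators treat the columns symmetrically, so $\cR(x)$ equals the conditional risk of a single entry, which is the quantity bounded in \cite{LSSY}. Throughout, $\|\cdot\|$ is the Euclidean norm, and $C,c$ are positive absolute constants that may change from line to line.

\section{Algorithm}\label{sec:alg}

\subsection{General Form}
Both estimators build a weighted family of candidate rows and then let row $1$ choose among them. For a column set $\cC$ and $\theta\in[-B,B]^{\cC}$, put
\[
L_v(\theta)=\exp\Big(-\frac1{4V}\sum_{i\in\cC}M(v,i)\,(Z(v,i)-\theta(i))^2\Big).
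\]
Let $\pi$ be nonnegative weights on a finite family of such vectors, with total mass in $(0,1]$, and write $\pi(h)=\sum_\theta\pi(\theta)h(\theta)$. The \emph{Gibbs mean} is $\hat a(\pi)=\pi(\theta L_1)/\pi(L_1)$. To \emph{clip} a vector is to project each coordinate onto $[-B,B]$.

\subsection{Aggregated Nearest Neighbors}

\noindent\textbf{Algorithm 1.} Take $\cC=[n]$.
\begin{enumerate}
\item Assign each of the rows $2,\dots,m$ to $I_1$ or $I_2$ by a fair coin. List $I_2$ as $v_1,\dots,v_h$.
\item For $T\subseteq I_1$, let $\theta_T(i)$ be the average of the observed entries of column $i$ in the rows $T$, or $0$ if there are none. Clip $\theta_T$. We regard weights on the sets $T$ as weights on the vectors $\theta_T$.
\item For each $\gamma=2^{-l}$, $1\le l\le\lceil\log_2m\rceil+1$, define probability weights by $\pi^\gamma_0(T)=\gamma^{|T|}(1-\gamma)^{|I_1|-|T|}$ and
\begin{equation}\label{eq:update}
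\pi^\gamma_t(T)=\pi^\gamma_{t-1}(T)\Big[1-\gamma+\gamma\,\frac{L_{v_t}(\theta_T)}{\pi^\gamma_{t-1}(L_{v_t})}\Big],\qquad t=1,\dots,h.
\end{equation}
\item Output $\hat a(\bar\pi)$, where $\bar\pi=\sum_\gamma\frac\gamma m\sum_{t=0}^h\pi_t^\gamma$.
\end{enumerate}

\subsubsection*{Intuition behind the Algorithm}
Naming a set of $k$ neighbors takes about $k\log(em/k)$ nats, which is more than row $1$ can supply alone. The neighbors in $I_2$ favor the same set, however, so they share this cost. An unrelated row can lower the weight of that set only by the factor $1-\gamma$. With $\gamma\approx k/m$, the cost per neighbor is $O(\log(em/k))$.

\subsection{A Polynomial-Time Variant}
The following routine finds a small subspace that nearly contains the mean of every large, tight group of vectors.

\medskip
\noindent\textbf{Algorithm 2.} The input is $b\ge1$ and $\xi_1,\dots,\xi_h\in\mathbb R^d$, with $h\le m$. Set $W_1=I$. For $t=1,\dots,h$:
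\begin{enumerate}
\item Let $Y_t=\xi_t\xi_t^\top/(2\|W_t\xi_t\|^2)$, with $Y_t=0$ if $\xi_t=0$. Diagonalize $W_t^{-1}-Y_t=\sum_i g_iq_iq_i^\top$.
\item Put $g_i(\nu)=\min\{1,\max\{1/b,\,g_i+\nu\}\}$. Let $\nu_t$ be the least $\nu\ge0$ with $\sum_i(1/g_i(\nu)-1)^2\le m$.
\item Set $W_{t+1}=\sum_iq_iq_i^\top/g_i(\nu_t)$.
\end{enumerate}
Output the orthogonal projector $P$ onto the span of the eigenvectors of $H=\sum_tY_t$ with eigenvalue greater than $3$.

\medskip
The estimator applies this routine repeatedly to residuals. In each round, a fresh batch of rows supplies a subspace, and a few fresh entries of row $1$ correct the estimate within that subspace.

\medskip
\noindent\textbf{Algorithm 3} (estimate of $A(1,i_0)$).
\begin{enumerate}
\item Give the columns independent labels with $\Prob(\lambda(i)=j)=2^{-j-1}$, $j\ge0$. Reset $\lambda(i_0)=0$. Put $\cC_j=\{i:\lambda(i)\le j\}$.
\item For each power of two $k$ with $1\le k\le m$, set $\theta=0$ and $J=\lfloor kp/2^{14}\rfloor$, and declare the rows $2,\dots,m$ unused. For $j=J,J-1,\dots,1$, run the following round on the columns $\cC_j$.
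\begin{enumerate}
\item Select each unused row independently with probability $\alpha_j=(2^{-j}+1/J)/4$. Put $\xi_v(i)=M(v,i)(Z(v,i)-\theta(i))/p$ for selected rows and $\xi_v=0$ for the other unused rows.
\item Run Algorithm 2 on these vectors, in order of $v$, with $b^2=\alpha_jk/2^{12}$. Let $P$ be the output. Declare the selected rows used.
\item Put $y(i)=(2^{j+1}-1)\,\mathbf 1\{\lambda(i)=j\}\,M(1,i)(Z(1,i)-\theta(i))/p$. Replace $\theta$ by $\theta+Py$, clipped.
\end{enumerate}
Let $\theta_k$ be the final vector, restricted to $\cC_0$.
\item Give $\theta_k$ the weight $k/(2m)$. Output coordinate $i_0$ of the Gibbs mean on $\cC_0$.
\end{enumerate}
The choice of $J$ ensures that $b^2\ge1/p\ge1$ in every round.

\subsection{Computational Complexity}
Algorithm 1 maintains exponentially many weights. For each entry, Algorithm 3 needs $O(m\log m)$ eigendecompositions of matrices of order at most $n$, and as many solutions of a monotone scalar equation. It thus runs in polynomial time, in the usual real-number model with these operations as primitives. Both algorithms use the bounds $B$ and $\sigma$, and Algorithm 3 also uses $p$.

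\section{Main Results}\label{sec:main}

\subsection{Theorem Statements}

\subsubsection{Upper Bounds}
The main theorem does not need the latent variable model.

\begin{theorem}[Main Theorem]\label{thm:main}
Fix any $A\in[-B,B]^{m\times n}$. For a set $S\subseteq\{2,\dots,m\}$ of size $k\ge1$, let $\rho=\frac1{nk}\sum_{v\in S}\|a_v-a\|^2$. The following hold for every such $S$.

(a) Algorithm 1 satisfies
\[
\frac1n\E\|\hat a-a\|^2\le C\Big[\rho+\frac{\sigma^2}{kp}+B^2e^{-kp/2}+\frac{V\log(em/k)}{np}\Big].
\]

(b) Algorithm 3 satisfies
\[
\frac1n\E\|\hat a-a\|^2\le C\Big[\rho+\frac{\sigma^2}{kp}+B^2e^{-ckp}+\frac{Vm}{nkp}\Big].
\]
\end{theorem}

In each bound, the first three terms have the form of the usual bound for averaging the observed entries of the rows in $S$. The last term is the price of not knowing $S$. The proofs are in Appendices~\ref{app:a} and~\ref{app:b}.

\begin{coro}[Latent variable model]\label{cor:lvm}
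For every $x$ and every $r\ge0$ with $\phi=\phi(x,r)>0$,
\begin{align}
\cR(x)&\le C\Big[r+\frac{\sigma^2}{mp\phi}+B^2e^{-mp\phi/3}+\frac{V\log(e/\phi)}{np}\Big]&&\text{for Algorithm 1},\label{eq:A1}\\
\cR(x)&\le C\Big[r+\frac{\sigma^2}{mp\phi}+B^2e^{-cmp\phi}+\frac{V}{np\phi}\Big]&&\text{for Algorithm 3}.\label{eq:A3}
\end{align}
\end{coro}

\begin{proof}
We use the following standard bounds, here and later. For $D\sim\mathrm{Bin}(h,q)$,
\begin{equation}\label{eq:bin}
\E\frac1{D+1}\le\frac1{(h+1)q},\qquad \E\frac{\mathbf 1\{D\ge1\}}D\le\frac2{(h+1)q}.
\end{equation}
Condition on the features. Apply Theorem~\ref{thm:main} to the set $S$ of rows $v\ge2$ whose features lie in the set that defines $\phi(x,r)$. Its size is $k\sim\mathrm{Bin}(m-1,\phi)$, and $\E[\rho\mid S]\le r$ when $k\ge1$. By \eqref{eq:bin} and Jensen's inequality,
\[
\E\big[k^{-1};\,k\ge1\big]\le\frac2{m\phi},\qquad
\E\big[\log(em/k);\,k\ge1\big]\le\E\log\frac{2em}{k+1}\le\log\frac{2e}\phi .
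\]
For $0<t\le1/2$ we have $\E e^{-tkp}\le\exp(-\frac34t(m-1)p\phi)$. When $k=0$ the loss is at most $4B^2$, which the exponential term covers.
\end{proof}

Both \eqref{eq:old} and \eqref{eq:new} are trivial when $\phi<1/m$. Otherwise, in the range $np^2\gtrsim\log m$ covered by \cite{LSSY}, the last term of \eqref{eq:new} is at most a constant times $\sqrt{\log m/n}$ times the last term of \eqref{eq:old}.

\medskip
\subsubsection{Lower Bounds}
Let $\varphi:[0,\infty)\to[0,1/2]$ be nondecreasing. Let $\mathcal M(\varphi)$ be the class of latent variable models with i.i.d.\ $\mathcal N(0,\sigma^2)$ noise in which $\phi(x,r)\ge\varphi(r)$ for all $x$ and $r$. Define
\[
G(\phi)=\frac{\sigma^2}{mp\phi}+\frac{V\log(e/\phi)}{np},\qquad G(0)=\infty,\qquad
R^*(\varphi)=\min\Big\{B^2,\ \inf_{r\ge0}\big[r+G(\varphi(r))\big]\Big\}.
\]

\begin{theorem}\label{thm:lower}
Let $p\le1/2$. Every estimator satisfies
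\[
\sup_{\mathcal M(\varphi)}\ \sup_x\ \cR(x)\ge c\,R^*(\varphi).
\]
If $\varphi\le\phi$ everywhere, with $\phi\in(0,1/2]$, then the left side is also at least $\frac12B^2e^{-4mp\phi}$.
\end{theorem}

The proof is in Appendix~\ref{app:c}. Some restriction on $p$ is needed, since a noiseless and fully observed matrix is known exactly.

When $\sigma\ge B$, the exponential terms in Corollary~\ref{cor:lvm} are absorbed by $\sigma^2/(mp\phi)$. \emph{The minimax risk is then of order $R^*(\varphi)$ for every $\varphi$. Algorithm 1 attains it for all $m$ and $n$, and Algorithm 3 attains it whenever $m\le n$.} For arbitrary $\sigma$, the choice $\varphi=\phi\,\mathbf 1_{[r,\infty)}$ shows that all four terms of \eqref{eq:A1} are necessary, up to the constant in the exponent and truncation at $B^2$.

For tall matrices we use the following form of the bipartite planted clique conjecture \cite{BB}, in which the planted vertices are chosen independently.

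\medskip
\noindent\textbf{Hypothesis $\mathrm{BPC}(\alpha,\epsilon)$.} Let $m=\lceil n^\alpha\rceil$. Under the null law, an $m\times n$ matrix has i.i.d.\ uniform signs. Under the planted law, rows are marked independently with probability $m^{-1/2-\epsilon}$ and columns with probability $n^{-1/2-\epsilon}$, and the entries in a marked row and a marked column are reset to $+1$. No randomized polynomial-time test distinguishes the two laws with error probabilities tending to zero.

\begin{prop}\label{prop:hard}
Let $\alpha>1$ and $0<\epsilon<1/2$, and assume $\mathrm{BPC}(\alpha,\epsilon)$. Let $m=\lceil n^\alpha\rceil$ and $p=B=\sigma=1$, with i.i.d.\ standard Gaussian noise. No polynomial-time estimator satisfies $\cR(x)\le n^{-1/2-2\epsilon}$ for all large $n$, all latent variable models and all $x$ with $\phi(x,0)\ge m^{-1/2-\epsilon}$.
\end{prop}

The proof is in Appendix~\ref{app:d}. On the same class, \eqref{eq:A1} is $O(m^{-1/2+\epsilon}+n^{-1}\log n)$. This is polynomially smaller than $n^{-1/2-2\epsilon}$ when $\epsilon<\min\{1/4,(\alpha-1)/(2\alpha+4)\}$. So the square root in \eqref{eq:old} is never statistically necessary, but it reflects a computational barrier for small groups in tall matrices.

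\subsection{Implications}

\begin{coro}\label{cor:ex}
Regard $B,\sigma$ and the constants in the hypotheses below as fixed. Let $mp,np\ge1$, and put $s=\min(m,n)p$.

(i) \emph{Finite types.} If $\mr$ has $K$ atoms and Shannon entropy $H_0$, then Algorithm 1 has $\mathrm{MSE}=O\big(K/(mp)+(1+H_0)/(np)\big)$. Algorithm 3 has $\mathrm{MSE}=O(K/s)$.

(ii) \emph{Local dimension.} Suppose that $\phi(x,r)\ge c_0r^{d/2}$ for $0<r\le1$ at one point $x$. Then
\[
\cR(x)=O\Big((mp)^{-\frac2{d+2}}+\frac{\log(enp)}{np}\Big)\ \text{ for Algorithm 1},\qquad
\cR(x)=O\big(s^{-\frac2{d+2}}\big)\ \text{ for Algorithm 3}.
\]

(iii) \emph{Lipschitz latent function.} If $\mr$ is any measure on $[0,1]^d$ and $x\mapsto f(x,\cdot)$ is Lipschitz into $L^2(\mc)$, then the rates in (ii) hold for the MSE.

(iv) \emph{Polish spaces.} For any fixed $f$, $\mr$ and $\mc$, both algorithms have $\cR(x)\to0$ for $\mr$-almost every $x$ as $s\to\infty$.
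\end{coro}

\begin{proof}
For (i), take $r=0$, use $\phi(x,0)\ge\mr(\{x\})$, and average over $x$. For (ii), take $r=\max\{(mp)^{-2/(d+2)},1/(np)\}$ in \eqref{eq:A1} and $r=s^{-2/(d+2)}$ in \eqref{eq:A3}.

For (iii), partition the cube into $K=O(r^{-d/2})$ cells whose images have squared diameter at most $r$. Then $\int\phi(x,r)^{-1}d\mr\le K$. By Jensen's inequality, $\int\log(1/\phi(x,r))\,d\mr\le\log K$. Now choose $r$ as in (ii).

For (iv), note that $L^2(\mc)$ is separable. Hence $f(x,\cdot)$ lies in the support of its own law for almost every $x$, which means that $\phi(x,r)>0$ for all $r>0$. Let $s\to\infty$ and then $r\to0$.
\end{proof}

The corresponding bounds in \cite{LSSY} all contain $\sqrt{\log m/(np^2)}$. For an arbitrary measure on the cube, they also have the exponent $2/(d+4)$ in place of $2/(d+2)$.

\section{Discussion}\label{sec:disc}

\subsection{Extending Beyond Matrices to Tensors}
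Theorem~\ref{thm:main} needs no independence among the rows of $A$, so it applies directly to flattened tensors. Consider a tensor of order $\tau\ge2$ and side $n_0$, whose entries are a bounded Lipschitz function of features in $[0,1]^d$. Flatten it to $m=n_0^{\lfloor\tau/2\rfloor}$ rows and $n\ge m$ columns, and put $d'=d\lfloor\tau/2\rfloor$. Partition $[0,1]^{d'}$ into $K$ equal cubes, and apply Theorem~\ref{thm:main}(b) with $S$ the other rows in the same cube. The average error is $O(K^{-2/d'}+K/(mp))$, which is $O((mp)^{-2/(d'+2)})$ for the best $K$. Consistency thus holds for $p\gg n_0^{-\lfloor\tau/2\rfloor}$, the familiar threshold for flattening methods. The argument sketched in \cite{LSSY} needs $p\ge n_0^{-\lfloor\tau/3\rfloor+\delta}$.

\subsection{Future Work}
Three gaps remain. First, we do not determine the best polynomial-time rate for $m\gg n$. There \eqref{eq:A3} improves on \eqref{eq:old} only when $\phi\gg(n\log m)^{-1/2}$, and Proposition~\ref{prop:hard} treats one regime only. Second, when $\sigma\ll B$, the upper and lower bounds have different constants in the exponent, and Algorithm 3 need not be optimal even for $m\le n$. Third, the constants in Algorithm 3 were chosen to keep the proof short, and we have not tested the method on data.

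\appendices

\section{Proof of Theorem~\ref{thm:main}(a)}\label{app:a}

\subsection{Outline of the Proof}
Put $\kappa=p/(4V)$ and
\[
F_\tau(\pi,w)=-\log\sum_\theta\pi(\theta)\,e^{-\tau\|\theta-w\|^2}.
\]
This function is convex and decreasing in $\pi$. It is small when $\pi$ has substantial mass near $w$. We first bound the risk of the Gibbs mean in terms of $F$. We then show that the rows of $S$ drive mass toward $a$.

\subsection{Upper Bounding the Risk of the Gibbs Mean}

\begin{lemma}\label{lem:gibbs}
Fix a column set $\cC$ and restrict all vectors to it. Let $\Lambda_v(\theta)=L_v(\theta)/L_v(a_v)$.

(i) For fixed $\theta\in[-B,B]^{\cC}$, we have $\E\log\Lambda_v(\theta)=-\kappa\|\theta-a_v\|^2$ and $\E\Lambda_v(\theta)\le e^{-\kappa\|\theta-a_v\|^2/4}$.

(ii) For fixed weights $\pi$ with total mass in $(0,1]$,
\[
\E\|\hat a(\pi)-a\|^2\le\min\Big\{\frac4\kappa F_\kappa(\pi,a),\ \frac{32}\kappa F_{\kappa/8}(\pi,a)\Big\}.
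\]
\end{lemma}

\begin{proof}
(i) Let $d_i=\theta(i)-a_v(i)$. Column $i$ contributes $-M(v,i)(d_i^2-2d_iN(v,i))/(4V)$ to $\log\Lambda_v$, which gives the identity. Put $z_i=d_i^2/(8V)\le1/2$. Since $\sigma^2\le V$, the exponential of this contribution has mean at most
\[
1-p+p\exp\Big(-\frac{d_i^2}{4V}+\frac{\sigma^2d_i^2}{8V^2}\Big)\le1-p+pe^{-z_i}\le e^{-pz_i/2}.
\]
Multiply over the columns.

(ii) Normalizing $\pi$ leaves $\hat a(\pi)$ unchanged and can only decrease $F$. So assume that $\pi$ is a probability. By Jensen's inequality,
\[
\frac\kappa4\|\hat a(\pi)-a\|^2\le\log\pi\big(\Lambda_1e^{\kappa\|\theta-a\|^2/4}\big)-\log\pi(\Lambda_1).
\]
The first term has expectation at most $0$, by (i) and the concavity of the logarithm. The second term is a concave function of the vector $(\log\Lambda_1(\theta))_\theta$. By (i), its expectation is therefore at most $F_\kappa(\pi,a)$. Finally, $F_\kappa\le8F_{\kappa/8}$ because $\pi(h^8)\ge\pi(h)^8$.
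\end{proof}

\subsection{Upper Bounding the Cost of Finding the Neighbors}
Let $S_1=S\cap I_1$, $S_2=S\cap I_2$, $k_2=|S_2|$ and $\theta^*=\theta_{S_1}$. Put $\ell=\log(4em/k)$. When $k_2\ge1$, let $\rho_2=\frac1{nk_2}\sum_{v\in S_2}\|a_v-a\|^2$.

\begin{lemma}\label{lem:sleep}
Conditionally on a split with $k_2\ge1$,
\[
\E F_{\kappa/8}(\bar\pi,a)\le\frac{3k\ell}{k_2}+\frac94\kappa n\rho_2+2\kappa\,\E\|\theta^*-a\|^2 .
\]
\end{lemma}

\begin{proof}
\textbf{Step 1:} One of the values of $\gamma$ lies in $(k/(4m),k/(2m)]$. Fix it and omit the superscript. Apply \eqref{eq:update} with $T=S_1$. Bound the bracket below by $1-\gamma$ when $v_t\notin S$, and by its last summand when $v_t\in S$. Since $\pi_h(S_1)\le1$, we get
\begin{equation}\label{eq:regret}
\sum_{t:\,v_t\in S}\log\frac{L_{v_t}(\theta^*)}{\pi_{t-1}(L_{v_t})}\le k\log\frac1\gamma+m\log\frac1{1-\gamma}\le k\log\frac{4m}k+2\gamma m\le k\ell .
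\end{equation}

\textbf{Step 2:} Let $v=v_t\in S$. The data of row $v$ are independent of $\pi_{t-1}$ and of the candidates. Condition on these. Lemma~\ref{lem:gibbs}(i) and Jensen's inequality give
\[
\E\log\frac{\Lambda_v(\theta^*)}{\pi_{t-1}(\Lambda_v)}\ge F_{\kappa/4}(\pi_{t-1},a_v)-\kappa\|\theta^*-a_v\|^2 .
\]
Use $\|\theta-a\|^2\le2\|\theta-a_v\|^2+2\|a_v-a\|^2$ in the first term, and $\|\theta^*-a_v\|^2\le2\|\theta^*-a\|^2+2\|a_v-a\|^2$ in the second. The right side is then at least
\[
F_{\kappa/8}(\pi_{t-1},a)-\tfrac94\kappa\|a_v-a\|^2-2\kappa\|\theta^*-a\|^2 .
\]
Let $\pi^*=k_2^{-1}\sum_{t:v_t\in S}\pi_{t-1}$. Taking expectations in \eqref{eq:regret} and using the convexity of $F$ yields
\[
\E F_{\kappa/8}(\pi^*,a)\le\frac{k\ell}{k_2}+\frac94\kappa n\rho_2+2\kappa\,\E\|\theta^*-a\|^2 .
\]

\textbf{Step 3:} We have $\bar\pi\ge(\gamma k_2/m)\pi^*$. Replacing $\pi^*$ by $\bar\pi$ therefore adds at most
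\[
\log\frac m{\gamma k_2}\le2\ell+\log\frac k{k_2}\le\frac{2k\ell}{k_2}.\qedhere
\]
\end{proof}

\subsection{Completing the Proof}
Fix a column $i$. Each row of $S$ contributes to $\theta^*(i)$ independently with probability $p/2$. Given the number $D\ge1$ of contributing rows, they form a uniformly random subset of $S$. The noise is centered with variance at most $\sigma^2$, and clipping only reduces the error. Jensen's inequality and \eqref{eq:bin} therefore give
\[
\E(\theta^*(i)-a(i))^2\le\frac1k\sum_{v\in S}(a_v(i)-a(i))^2+\frac{4\sigma^2}{kp}+B^2e^{-kp/2}.
\]
Next, $\E[k/k_2;\,k_2\ge1]\le4$ by \eqref{eq:bin}, and $\E[\rho_2;\,k_2\ge1]\le\rho$ by symmetry. The event $k_2=0$ has probability $2^{-k}\le e^{-kp/2}$, and the normalized loss is always at most $4B^2$. The weights $\bar\pi$ have mass at most $1$, and they and the candidates are independent of row $1$. Lemmas~\ref{lem:gibbs} and~\ref{lem:sleep} now give
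\[
\frac1n\E\|\hat a-a\|^2\le136\rho+\frac{256\sigma^2}{kp}+68B^2e^{-kp/2}+\frac{1536\,V\ell}{np}.
\]
This proves part (a).\hfill$\square$

\section{Proof of Theorem~\ref{thm:main}(b)}\label{app:b}

\subsection{The Subspace Routine}

\begin{lemma}\label{lem:sub}
In Algorithm 2, $W_t$ depends only on $\xi_1,\dots,\xi_{t-1}$ and satisfies $I\preceq W_t\preceq bI$ and $\|W_t-I\|_F^2\le m$. The output has rank at most $m/b^2$. For every $T\subseteq[h]$,
\[
\Big\|(I-P)\sum_{t\in T}\xi_t\Big\|^2\le6\sum_{t\in T}\|W_t\xi_t\|^2 .
\]
\end{lemma}

\begin{proof}
\textbf{Step 1:} Suppose that $W_t\succeq I$. Then $\xi_t^\top W_t\xi_t\le\|W_t\xi_t\|^2$, so $\tr(W_tY_t)\le1/2$. Hence $W_t^{-1}-Y_t\succ0$, and every $g_i$ lies in $(0,1]$. Since also $\tr(W_t^2Y_t)\le1/2$, the Sherman--Morrison formula gives
\[
\sum_i\frac1{g_i}=\tr W_t+\frac{\tr(W_t^2Y_t)}{1-\tr(W_tY_t)}\le\tr W_t+1 .
\]
The constraint defining $\nu_t$ holds at $\nu=1$, so $\nu_t$ exists. By continuity, the constraint is an equality if $\nu_t>0$. The stated properties of $W_t$ follow by induction.

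\textbf{Step 2:} Let $g_i'=g_i(\nu_t)$ and $z_i=\max\{0,1/b-g_i-\nu_t\}$. We claim that
\[
g_i'\le g_i+\nu_t+z_i,\qquad\frac1{g_i}-\frac1{g_i'}\ge\nu_t\Big(\frac1{g_i'}-1\Big)^2+b^2z_i .
\]
If $g_i+\nu_t\ge1$, then $g_i'=1$ and $z_i=0$, and both claims are clear. Otherwise $g_i'=g_i+\nu_t+z_i$, so $1/g_i-1/g_i'\ge(\nu_t+z_i)/g_i'^2$. The second claim follows because $z_i>0$ forces $g_i'=1/b$.

With $Q_t=\sum_iz_iq_iq_i^\top\succeq0$, the two claims and Step 1 give
\[
W_{t+1}^{-1}\preceq W_t^{-1}-Y_t+\nu_tI+Q_t,\qquad m\nu_t+b^2\tr Q_t\le\tr W_t-\tr W_{t+1}+1 .
\]

\textbf{Step 3:} Sum over $t$ and put $Q=\sum_tQ_t$. Since $\tr W_{h+1}\ge\tr W_1$ and $h\le m$, the second inequality gives $\sum_t\nu_t\le1$ and $\tr Q\le m/b^2$. The first then gives $H\preceq2I+Q$. Thus $H$ has at most $m/b^2$ eigenvalues greater than $3$. For any unit vector $q$ with $Pq=0$, the Cauchy--Schwarz inequality gives
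\[
\Big(\sum_{t\in T}q^\top\xi_t\Big)^2\le(q^\top Hq)\sum_{t\in T}2\|W_t\xi_t\|^2\le6\sum_{t\in T}\|W_t\xi_t\|^2 .\qedhere
\]
\end{proof}

\subsection{Upper Bounding the Error after One Round}
We may assume that $|S|=k$ is a power of two. Indeed, keeping only the closest rows of $S$ achieves this, does not increase $\rho$, and loses at most a factor of two in $k$. We study the run of Algorithm 3 with this $k$. For now, we omit the reset of $\lambda(i_0)$. Put
\[
\Gamma=\rho+\frac{\sigma^2}{kp}+\frac{Vm}{nkp}.
\]
The \emph{history} at the start of round $j$ consists of the labels greater than $j$, the earlier selections, and the entries read so far in this run. It determines $\cC_j$, $\theta$ and the set of unused rows.

\begin{lemma}\label{lem:round}
Condition on a history at the start of round $j$ in which at least $k/4$ rows of $S$ are unused. Let $\Delta$ and $\Delta'$ be the restrictions of $a-\theta$ to $\cC_j$ before and after the round. Then
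\[
\E\|\Delta'\|^2\le\tfrac18\|\Delta\|^2+C4^jn\Gamma .
\]
\end{lemma}

\begin{proof}
Write $\alpha=\alpha_j$, and note that $1/\alpha\le2^{j+2}$. Let $S'$ be the set of unused rows of $S$, and let $k'=|S'|$. Let $\Delta_v$ be the restriction of $a_v-\theta$ to $\cC_j$. Then
\begin{equation}\label{eq:radius}
\frac1{k'}\sum_{v\in S'}\|\Delta_v-\Delta\|^2\le4n\rho .
\end{equation}

\textbf{Step 1:} The vectors $\xi_v$, $v\in S'$, are independent. Given that $v$ is selected, $\xi_v$ has mean $\Delta_v$ and independent coordinates. Coordinate $i$ has variance at most $(\Delta_v(i)^2+\sigma^2)/p\le4V/p$. Let $W_v$ be the matrix in use when Algorithm 2 reaches $v$. It is independent of the selection and the data of row $v$. Using $W_v^2\preceq2I+2(W_v-I)^2$, Lemma~\ref{lem:sub} and $1/p\le b^2$, we obtain
\[
\frac1\alpha\E\|W_v\xi_v\|^2\le b^2\|\Delta_v\|^2+\frac{2(\|\Delta_v\|^2+n\sigma^2)}p+\frac{8Vm}p\le3b^2\|\Delta_v\|^2+\frac{2n\sigma^2+8Vm}p .
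\]
By \eqref{eq:radius}, the average of $\|\Delta_v\|^2$ over $S'$ is at most $2\|\Delta\|^2+8n\rho$. Since $k'\ge k/4$ and $b^2=\alpha k/2^{12}$,
\[
U:=\frac1{(\alpha k')^2}\sum_{v\in S'}\E\|W_v\xi_v\|^2\le\frac{24}{2^{12}}\|\Delta\|^2+C2^jn\Gamma .
\]

\textbf{Step 2:} Let $\bar\xi=(\alpha k')^{-1}\sum_{v\in S'}\xi_v$. Its mean is $\bar\Delta=k'^{-1}\sum_{v\in S'}\Delta_v$. We have three bounds:
\[
\|\Delta-\bar\Delta\|^2\le4n\rho,\qquad\E\|\bar\xi-\bar\Delta\|^2\le U,\qquad\E\|(I-P)\bar\xi\|^2\le6U .
\]
The first follows from \eqref{eq:radius}, the second from independence and $W_v\succeq I$, and the third from Lemma~\ref{lem:sub}. Since $21\cdot24<2^{12}/8$,
\[
\E\|(I-P)\Delta\|^2\le12n\rho+21U\le\tfrac18\|\Delta\|^2+C2^jn\Gamma .
\]

\textbf{Step 3:} Given the history, each column of $\cC_j$ has label $j$ independently with probability $1/(2^{j+1}-1)$. Row $1$ has not yet been read on these columns. So $y$ is independent of $P$, has mean $\Delta$, and has independent coordinates with variance at most $2^{j+3}V/p$. Hence
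\[
\E\|P(y-\Delta)\|^2\le\frac{2^{j+3}V}p\cdot\frac m{b^2}\le C4^jn\Gamma .
\]
Clipping does not increase the error, so $\|\Delta'\|^2\le\|(I-P)\Delta\|^2+\|P(y-\Delta)\|^2$. The lemma follows.
\end{proof}

\subsection{Completing the Proof}
Let $\mathcal E_j$ be the event that at least $k/4$ rows of $S$ are unused at the start of round $j$, where $j=0$ denotes the end of the run. Let $e_j$ be the expectation of $\mathbf 1_{\mathcal E_j}$ times the squared error on $\cC_j$ at that time. Since $\mathcal E_{j-1}\subseteq\mathcal E_j$ and $\cC_{j-1}\subseteq\cC_j$, Lemma~\ref{lem:round} gives $e_{j-1}\le e_j/8+C4^jn\Gamma$. Also $e_J\le nB^2$. Therefore
\[
e_0\le8^{-J}nB^2+Cn\Gamma\sum_{j\ge1}4^j8^{1-j}\le Cn(B^2e^{-ckp}+\Gamma).
\]
Since $\sum_j\alpha_j\le1/2$, each row stays unused with probability at least $1/2$, independently of the others. By the Chernoff bound, $\Prob(\mathcal E_0^c)\le e^{-k/16}$. Writing $\|\cdot\|_{\cC_0}$ for the norm on $\cC_0$, we conclude that
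\[
\E\|\theta_k-a\|^2_{\cC_0}\le Cn(B^2e^{-ckp}+\Gamma).
\]

No candidate uses the entries of row $1$ in $\cC_0$, and the weights in step 3 have mass at most $1$. Lemma~\ref{lem:gibbs}(ii) therefore bounds the expected squared error of the Gibbs mean on $\cC_0$ by
\[
4\,\E\|\theta_k-a\|^2_{\cC_0}+\frac{16V}p\log\frac{2m}k\le Cn(B^2e^{-ckp}+\Gamma).
\]
Finally, resetting $\lambda(i_0)$ amounts to conditioning on the event $i_0\in\cC_0$, which has probability $1/2$. Summed over $i_0$, the risk of Algorithm 3 is thus twice the risk just bounded. This proves part (b).\hfill$\square$

\section{Proof of Theorem~\ref{thm:lower}}\label{app:c}

We use the following fact. Let $\zeta$ be a uniform sign that is independent of some side information. Suppose that we see $D$ independent $\mathcal N(\tau\zeta,\sigma^2)$ samples, where $D$ is determined by the side information. Then every estimate of $\tau\zeta$ has mean squared error at least
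\begin{equation}\label{eq:sign}
\tau^2\,\Prob(D=0),\qquad\text{and, if $\sigma>0$, at least}\quad\tfrac14\tau^2\exp\big(-2\tau^2\,\E D/\sigma^2\big).
\end{equation}
The first bound is immediate. For the second, the Bretagnolle--Huber inequality \cite[Theorem 2.2]{Tsy} says that every test between two equally likely laws errs with probability at least $\frac14e^{-\mathrm{KL}}$. Here $\mathrm{KL}=2\tau^2D/\sigma^2$ given $D$, and a wrong sign costs at least $\tau^2$. Jensen's inequality finishes the argument.

Let $\delta=R^*(\varphi)/2$. By definition, $G(\varphi(\delta))\ge\delta$. Choose $\phi>0$ with $\varphi(\delta)\le\phi\le1/2$ and $G(\phi)\ge\delta$. A finite model belongs to $\mathcal M(\varphi)$ if every row feature has mass at least $\phi$ and all squared distances between rows are at most $\delta$. One of the two terms of $G(\phi)$ is at least $\delta/2$, and we construct such a model in each case. We bound the risk of an arbitrary entry $(1,i)$, averaged over $\xr(1)$. We count only the event $M(1,i)=0$, which has probability at least $1/2$.

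\textbf{Case 1:} $\sigma^2/(mp\phi)\ge\delta/2$. Let $K=\lfloor1/\phi\rfloor$, so that $\phi\le1/K\le2\phi$. Take row features uniform on $[K]$ and column features uniform on $\{\pm1\}^K$. Set $f(x,y)=\tau y_x$ with $\tau^2=\delta/2$. Distinct row features are then at squared distance $\delta$.

Reveal all features except coordinate $\xr(1)$ of $\xc(i)$. This sign is observed $D\sim\mathrm{Bin}(m-1,p/K)$ times, and $2\tau^2\E D/\sigma^2\le4$. By \eqref{eq:sign}, the risk is at least $c\delta$.

\textbf{Case 2:} $V\log(e/\phi)/(np)\ge\delta/2$. Let $d=\lfloor\log_2(1/\phi)\rfloor\ge1$, so that $\log(e/\phi)\le3d$. Put $\eta=\delta/(24B^2d)$. Then $d\eta\le1$ and $np\eta\le V/(4B^2)$. Take row features uniform on $\{\pm1\}^d$. Let a column feature equal each $l\in[d]$ with probability $\eta$, and $0$ otherwise. Set $f(x,l)=Bx_l$ and $f(x,0)=0$. All squared distances are at most $4B^2d\eta\le\delta$.

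With probability $d\eta$, column $i$ has some feature $l\ne0$. In that case, reveal all features except coordinate $l$ of $\xr(1)$. This sign is observed $D$ times, with $\E D\le V/(4B^2)$. If $\sigma\le B$, then $\Prob(D=0)\ge1/2$. If $\sigma>B$, then $2B^2\E D/\sigma^2\le1$. In both cases \eqref{eq:sign} shows that the risk is at least $cB^2d\eta\ge c\delta$.

For the last assertion, use the model of Case 1 with the given $\phi$ and with $\tau=B$. It belongs to $\mathcal M(\varphi)$ because $\varphi\le\phi\le1/K$. Its risk is at least $\frac12B^2(1-p/K)^{m-1}\ge\frac12B^2e^{-4mp\phi}$.\hfill$\square$

\section{Proof of Proposition~\ref{prop:hard}}\label{app:d}

Suppose that such an estimator exists. Put $\phi=m^{-1/2-\epsilon}$, $\psi=n^{-1/2-\epsilon}$ and $\tau=1/\log(mn)$.

\textbf{Step 1:} We convert the signs to Gaussians, following \cite{MW}. Let $g_\tau$ be the density of $\mathcal N(\tau,1)$, and put $q_+=\min(g_\tau,2g_0)$ and $q_-=2g_0-q_+$. Then $\int q_\pm=1\mp\delta$, where
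\[
\delta\le\int_{\{g_\tau>2g_0\}}g_\tau\le e^{-c/\tau^2}=o\big(1/(mn)\big).
\]
Replace each entry $\pm1$ by an independent draw from the normalization of $q_\pm$, which can be generated by rejection sampling. Up to total variation $O(\delta)$, an entry $+1$ becomes $\mathcal N(\tau,1)$ and a uniform sign becomes $\mathcal N(0,1)$. Under the planted law, the marks and the new matrix are therefore jointly within total variation $o(1)$ of a latent variable model. This model has features in $\{0,1\}$ and $f(x,y)=\tau xy$, and it satisfies $\phi(1,0)\ge\phi$.

\textbf{Step 2:} Run the estimator for every row $u$, and let $T_u$ be the set of columns where the estimate exceeds $\tau/2$. Declare the matrix planted if, for some $u$, we have $|T_u|\ge n\psi/2$ and at least $k=\lceil m\phi/2\rceil$ rows of the original sign matrix have sum at least $|T_u|/2$ over $T_u$.

Let $T$ be the set of marked columns. In the latent variable model, conditionally on $u$ being marked,
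\[
\E|T_u\triangle T|\le4n\,\cR(1)/\tau^2=o(n\psi).
\]
By Markov's inequality and binomial concentration, the following hold with probability $1-o(1)$: $|T|\ge0.9n\psi$, at least $k$ rows are marked, and some marked $u$ has $|T_u\triangle T|\le0.1n\psi$. Then $|T_u|\ge0.8n\psi$, and every marked row has sum at least $|T_u|-0.2n\psi\ge|T_u|/2$ over $T_u$. So the test succeeds under the planted law.

Under the null law, Hoeffding's inequality and a union bound over all row and column sets bound the error probability by
\[
\sum_{t\ge n\psi/2}n^tm^ke^{-kt/8}.
\]
This tends to zero, because $k$ and $n\psi$ grow polynomially in $n$. The test runs in polynomial time, which contradicts $\mathrm{BPC}(\alpha,\epsilon)$.\hfill$\square$

\end{document}
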